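\documentclass[11pt]{amsart}
\usepackage{amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Perf}{\mathsf{Perf}}
\DeclareMathOperator{\Nil}{\mathsf{Nil}}
\DeclareMathOperator{\gr}{\mathsf{gr}}
\DeclareMathOperator{\cone}{\mathsf{cone}}
\DeclareMathOperator{\fib}{\mathsf{fib}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bH}{\mathbf{H}}
\def\kA{\mathcal A}\def\kB{\mathcal B}\def\kC{\mathcal C}
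\def\kE{\mathcal E}\def\kG{\mathcal G}\def\kK{\mathcal K}
\def\kN{\mathcal N}\def\kO{\mathcal O}\def\kP{\mathcal P}
\def\kQ{\mathcal Q}\def\kS{\mathcal S}\def\kT{\mathcal T}
\def\kV{\mathcal V}\def\kX{\mathcal X}\def\kY{\mathcal Y}

\title{Cones and orders of finite global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be an arbitrary ample line bundle on a smooth projective variety $F$ of characteristic zero. We prove that the cone over $(F,L)$, pinched at its vertex, has a non--commutative resolution if and only if the class of the diagonal in $K_0(F\times F)$ is a sum of external products and $H^q(F,\Omega_F^p\otimes L^n)=0$ for all $q>p$ and $n\ge1$. No tilting bundle or exceptional collection on $F$ is assumed.

In particular, a pinched cone over a rational surface has a non--commutative resolution, for deep enough pinching, precisely when the cone has rational singularities.
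\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a connected smooth projective variety of dimension $d\ge1$ over an algebraically closed field $k$ of characteristic zero, $L$ an ample line bundle on $F$ and $R=\bigoplus_{n\ge0}H^0(F,L^n)$. For $N\ge1$ put
$$R_{[N]}=k\oplus R_N\oplus R_{N+1}\oplus\cdots .$$
We call $\Spec R_{[N]}$ a \emph{pinched cone}. It is homeomorphic to its normalization $\Spec R$ and coincides with it outside the vertex. Following \cite{DITV}, a \emph{non--commutative resolution} of a commutative noetherian ring is the endomorphism ring of a finitely generated faithful module, provided it has finite global dimension.

\begin{theorem}\label{T:main}
The following statements are equivalent.
\begin{itemize}
\item[(a)] For some $N\ge1$, the ring $R_{[N]}$ has a non--commutative resolution.
\item[(b)] For all $N\gg0$ there is a finitely generated torsion free $R_{[N]}$--module $M\ne0$, locally free outside the vertex, such that the order $\End_{R_{[N]}}(M)$ has finite global dimension.
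\item[(c)] The pair $(F,L)$ satisfies two conditions:
\begin{itemize}
\item[(D)] the class $[\kO_\Delta]$ lies in the image of $K_0(F)\otimes K_0(F)\to K_0(F\times F)$;
\item[(V)] $H^q(F,\Omega^p_F\otimes L^n)=0$ for all $q>p$ and $n\ge1$.
\end{itemize}
\end{itemize}
\end{theorem}

\noindent
1.~Reduced curve singularities always have non--commutative resolutions \cite{Ko,Le}. Burban, Drozd and Gavran \cite{BDG} showed that the derived category of K\"onig's order is glued from that of the normalization and that of a finite dimensional quasi--hereditary algebra. Dao, Iyama, Takahashi and Vial \cite{DITV} asked which rings have a non--commutative resolution. They proved that for complete normal surface singularities over $k$ these are the rational ones, and they found obstructions in the Grothendieck group in every dimension. The standard constructions in higher dimension start from a tilting bundle \cite{VdB,Ku,BS,WZ} or from a presentation as a reductive quotient \cite{SpV}. Theorem \ref{T:main} answers the question for all cones, up to pinching.

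\medskip\noindent
2.~For $p=0$, condition (V) expresses rationality of the singularity, as one expects from the theorem of Stafford and Van den Bergh \cite{StV}. If $F$ is a surface, the rest of (V) is automatic. So we obtain an order of finite global dimension for every rational singularity which is a cone over a rational surface. In general, (V) is the vanishing established by Brion \cite{Br} for log homogeneous varieties. Our result shows that, given (D), this vanishing is exactly what a non--commutative resolution requires.

\medskip\noindent
3.~As for curves, the order is obtained by gluing a smooth and proper category to the derived category of the commutative resolution $Y$ of the cone. First we prove that $D^b(Y)$ is a retract of the category of perfect modules over a dg algebra without cohomology in positive degrees. The obstruction lies in a nil $K$--group. We identify it with a class in cyclic homology and use (V) to kill it (Section \ref{S:lift}). Then we turn the retract into a semi--orthogonal component (Section \ref{S:sod}).

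\medskip\noindent
4.~The complementary component is not proper and has to be removed. We truncate it and resolve the truncation by a heredity chain. This leads to problems of the same kind, but each round gains one cohomological degree, while the loss caused by the semi--orthogonal projections stays fixed. Hence the process stops (Section \ref{S:swindle}). Finally, mutations convert the resulting dg algebra into an order (Section \ref{S:orders}).

\medskip\noindent
5.~Conditions (D) and (V) are necessary for the normal ring $R=R_{[1]}$ too. We do not know whether they are sufficient for it: our construction makes only the elements of $R$ of large degree central. It gives no bound for $N$ or for the global dimension.

\section{Two necessary conditions}

Let $Y=\Spec_F\bigl(\bigoplus_{n\ge0}L^n\bigr)$ and let $U\subset Y$ be the complement of the zero section, that is, the punctured cone. We write $D(Z)=D^b(\mathsf{Coh}\,Z)$. All categories are small dg categories over $k$. Functors, tensor products and quotients are derived, and triangulated quotients and tensor products are completed under direct summands.

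We often use a theorem of Thomason \cite{Th}: if a triangulated subcategory $\kB\subset\kA$ generates $\kA$ up to direct summands, then an object of $\kA$ belongs to $\kB$ as soon as its class comes from $K_0(\kB)$.

\begin{lemma}\label{L:D}
If $K_0(F)\to K_0(F_K)$ is surjective for all finitely generated fields $K/k$, then \emph{(D)} holds. If \emph{(D)} holds, then $H^{q}(F,\kO)=0$ for $q>0$, and for any idempotent complete triangulated $\kA$, every object of $D(F)\otimes\kA$ is a finite extension of external products.
\end{lemma}

\begin{proof}
Let $\kG$ be a coherent sheaf on $F\times Z$, where $Z\subset F$ is integral and closed. Over the generic point of $Z$ its class agrees with a class $a\boxtimes[\kO_Z]$. The difference is supported over a smaller closed subset, so the first claim follows by induction on $\dim Z$.

Under (D), the identity of any additive invariant of $D(F)\otimes\kA$ is a sum of maps factoring through the invariant of $\kA$. Applied to Hochschild homology, this gives $H^{>0}(F,\kO)=0$. Applied to $K_0$, it gives the last claim by Thomason's theorem.
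\end{proof}

\begin{proposition}\label{P:nec}
In Theorem \ref{T:main}, \emph{(a)} implies \emph{(c)}.
\end{proposition}

\begin{proof}
Let $S=R_{[N]}$ and let $\Lambda=\End_S(M)$ be a non--commutative resolution. Consider the coherent sheaf $\kN=\Hom_S(M,\kO_Y)$ with its right $\Lambda$--action. Since $\Lambda$ has finite global dimension, we have functors
$$
\alpha=\mathsf R\Gamma(Y,-\otimes\kN): D(Y)\to\Perf\Lambda,\qquad
\beta=-\otimes_\Lambda M:\Perf\Lambda\to D(\Spec S).
$$
They satisfy $\beta\alpha(\kG)|_U\cong\kG|_U\otimes\kK$, where $\kK=(\kN\otimes_\Lambda M)|_U$ is a perfect complex of rank one. So $[\kK]$ is a unit of $K_0(U)$.

As $HH_i(\Lambda)=0$ for $i<0$, the restriction $HH_i(Y)\to HH_i(U)$ vanishes for $i<0$. In other words, $H^q(Y,\Omega_Y^p)\to H^q(U,\Omega^p_U)$ is zero for $q>p$. In each weight $n\ge1$ for the scaling action, the direct images of $\Omega^p_Y$ and $\Omega^p_U$ on $F$ coincide, and they fit into an exact sequence
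\begin{equation}\label{E:forms}
0\to\Omega_F^p\otimes L^n\to(\Omega^p_Y)_n\to\Omega_F^{p-1}\otimes L^n\to0 .
\end{equation}
Thus $H^q\bigl(F,(\Omega_Y^p)_n\bigr)=0$ for $q>p$, and (V) follows by induction on $p$.

Now let $K=k(Z)$ and $\xi\in K_0(\Lambda_K)$. After shrinking $Z$, extend $\xi$ to $K_0\bigl(\Lambda\otimes\kO(Z)\bigr)$, and let $\xi_0\in K_0(\Lambda)$ be its value at a closed point. Let $\bar\Lambda$ be the semi--simple quotient of the fibre of $\Lambda$ at the vertex. The classes $\xi$ and $\xi_0$ agree in $K_0(\bar\Lambda_K)$. Hence they agree over the localization of $\Lambda_K$ at the vertex, which is semi--local. So $\beta(\xi-\xi_0)$ is a combination of classes of sheaves on $\Spec S_K$ whose support misses the vertex. Such a class is zero: scaling includes the sheaf in a flat family over $\mathbb A^1$ with zero fibre at the origin.

It follows that $K_0(U)\to K_0(U_K)$ is surjective. Since $K_0(U_K)=K_0(F_K)/(1-[L])$ and $1-[L]$ is nilpotent, $K_0(F)\to K_0(F_K)$ is surjective too. Lemma \ref{L:D} yields (D).
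\end{proof}

\begin{remark}
The second half of the proof refines the Grothendieck group argument of \cite{DITV}. For a related use of Hochschild homology in the study of graded singularities, see \cite{Ge}.
\end{remark}

\section{Graded categories and heredity chains}\label{S:swindle}

A complex is \emph{finite} if its total cohomology is finite dimensional. It is \emph{$r$--connective} if $H^i=0$ for $i>-r$, and \emph{connective} if this holds with $r=0$.

A \emph{category with twist} is an idempotent complete triangulated category with an autoequivalence $x\mapsto x(1)$. In such a category put $\bH(x,y)=\bigoplus_n\RHom(x,y(n))$ and call $n$ the \emph{weight}. An object $P$ is a \emph{connective generator} if $\bH(P,P)$ is connective and the twists of $P$ generate the category as a thick subcategory. The category is \emph{locally finite} if, for all $x$ and $y$, the complexes $\RHom(x,y(n))$ are finite, vanish for $n\ll0$, and become arbitrarily connective as $n\to\infty$.

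\begin{lemma}\label{L:silt}
Let $\kB\subset\kA$ be a full inclusion of categories with twist. Let $P$ be a connective generator of $\kB$, and let $y\in\kA$ map to a connective generator of $\kA/\kB$. Assume that for all $z\in\kA$ the complexes $\bH(P,z)$ and $\bH(z,P)$ are bounded above, and that each of their cohomology groups is finitely generated over $H^0\bH(P,P)$. Then $\kA$ has a connective generator of the form $P\oplus y'$.
\end{lemma}

\begin{proof}
If the top cohomology of $\bH(P,y)$ has degree $i>0$, its generators give a map $P'[-i]\to y$, where $P'$ is a sum of twists of $P$. Replacing $y$ by the cone lowers $i$. So we may assume that $\bH(P,y)$ is connective. Next, if $\bH(y,P)$ has top degree $i>0$, replace $y$ by the fibre of the analogous map $y\to P'[i]$. This lowers $i$ and keeps $\bH(P,y)$ connective. When both complexes are connective, so is the middle term of the triangle
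$$\bH(P,y)\otimes_{\bH(P,P)}\bH(y,P)\to\bH(y,y)\to\bH_{\kA/\kB}(y,y).\qedhere$$
\end{proof}

By a \emph{graded category} we mean a category with a weight decomposition $\kA(x,y)=\bigoplus_{n\ge0}\kA_n(x,y)$ such that $\kA_0$ is smooth and proper and all $\kA_n(x,y)$ are finite. We freely add shifts, cones and summands in weight zero, so $\kA_0$ is triangulated. We write $\kA_+$ for the ideal of positive weights and $\kA_{\le m}$ for the quotient by the weights $>m$. The quotient of $\kA$ by a full graded subcategory $\kB$ is again a graded category, as the bar complex relative to $\kB_0$ shows.

Perfect graded $\kA$--modules form a category with twist $\gr\kA$. It has a semi--orthogonal decomposition into the twists of $\kA_0$. In particular, $\gr\kA\to\gr(\kA/\kB)$ is surjective on $K_0$, hence essentially surjective. We call $\kA$ locally finite if $\gr\kA$ is.

A category is \emph{triangular with blocks} $\kX$ and $\kX'$ if it is generated by these full subcategories and the morphisms between them vanish in one direction. The morphisms in the other direction form the \emph{gluing bimodule}. Killing one block defines the \emph{projection} onto the other.

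\begin{definition}
An \emph{enlargement} of a graded category $\kA$ is the result of finitely many steps of the following kind: pass to a triangular graded category with blocks $\kA$ and $\kC$ and a finite gluing bimodule, where $\kC$ is smooth and proper as an ungraded category. We say that $\kA$ is \emph{stably connective} if $\gr\kA'$ has a connective generator for some enlargement $\kA'$.
\end{definition}

Finite modules over a smooth category are perfect. Therefore enlargements of smooth categories are smooth \cite{LS}.

\begin{lemma}\label{L:extend}
Let $\kA$ be a triangular graded category with blocks $\kX,\kB$ and a finite gluing bimodule, and let $\kB$ be a full subcategory of a graded category $\kB'$. Then $\kA$ is a full subcategory of a triangular graded category $\kA'$ with blocks $\kX,\kB'$ and a finite gluing bimodule. Moreover, $\kA'/\kA\cong\kB'/\kB$.
\end{lemma}

\begin{proof}
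The gluing bimodule has weights at most $w$ for some $w$. Induce it to $\kB'$ and divide by the weights $>w$. The result is finite and restricts to the given bimodule. To compute $\kA'/\kA$, kill $\kX$ first.
\end{proof}

\begin{lemma}\label{L:ext}
Let $\kB$ be a full graded subcategory of a locally finite graded category $\kA$. If $\kB$ and $\kA/\kB$ are stably connective, so is $\kA$.
\end{lemma}

\begin{proof}
By pulling back gluing bimodules, we can write any enlargement of $\kA/\kB$ as $\kA'/\kB$ for an enlargement $\kA'$ of $\kA$. By Lemma \ref{L:extend}, any enlargement of $\kB$ embeds into an enlargement of $\kA'$ with the same quotient. Now apply Lemma \ref{L:silt}.
\end{proof}

Let $\kB$ be a graded category with $\kB_n=0$ for $n>m$, where $m\ge1$. Define $\kB^\sharp$ by adding a copy $x'$ of each object $x$ and putting
$$\kB^\sharp(x,y')=\kB^\sharp(x',y')=\kB_0(x,y),\qquad \kB^\sharp(x',y)=\kB_m(x,y).$$
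The composition is the evident one; it is well defined because $\kB_+$ annihilates $\kB_m$. There are no morphisms from $\fib(x\to x')$ to $y'$, and these fibres span a copy of $\kB_{\le m-1}$. So $\kB^\sharp$ is triangular with blocks $\kB_0$ and $\kB_{\le m-1}$. The quotient $\partial_m\kB:=\kB^\sharp/\kB$ satisfies
\begin{equation}\label{E:del}
(\partial_m\kB)_0=\kB_0,\qquad(\partial_m\kB)_+=(\kB_0\otimes_\kB\kB_m)[1].
\end{equation}
For an arbitrary graded category we write $\partial_m\kB=\partial_m(\kB_{\le m})$. Induction on $m$ and Lemma \ref{L:extend} give the following chain.

\begin{lemma}\label{L:chain}
For every graded category $\kB$ and $m\ge0$ there are full inclusions of graded categories $\kB_{\le m}=\kC^m\subset\dots\subset\kC^0=\kC$ with $\kC^{j-1}/\kC^j\cong\partial_j\kB$. The category $\kC$ is glued from $m+1$ copies of $\kB_0$ along finite bimodules, so it is smooth and proper. \qed
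\end{lemma}

\begin{theorem}\label{T:swindle}
Let $\kT$ be a locally finite triangular graded category, and let $G$ be a generator of $\kT_0$ with $\kT(G,G)$ connective. Then both blocks of $\kT$ are stably connective.
\end{theorem}

\begin{proof}
Let $\kX$ be either block, $\kX'$ the other one and $g:\kT\to\kX$ the projection. For $m\ge0$ consider the graded category $\kT^{[m]}$ with the objects of $\kT$ and
\begin{equation}\label{E:cut}
\kT^{[m]}_n(x,y)=\begin{cases}\kT_n(x,y),&n\le m,\\ \kX_n(gx,gy),&n>m.\end{cases}
\end{equation}
It is triangular with blocks $\kX$ and $\kX'_{\le m}$, and its gluing bimodule is finite.

Fix the category $\kT_0$, its two blocks and the object $G$. Since $gG$ lies in the thick subcategory generated by $G$, there is a number $a$ with the following property, for both projections $g$: if $W$ is a $\kT_0$--bimodule and $W(G,G)$ is $a$--connective, then $W(gG,gG)$ is connective. We prove the theorem for all $\kT$ with these fixed data and with $r$--connective $\kT_+(G,G)$, by descending induction on $r\ge0$.

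If $r\ge a$, then $\kT^{[0]}$ is an enlargement of $\kX$ with connective generator $G$.

Assume the claim for $r+1$. By local finiteness, $G$ is a connective generator for $\kT^{[m]}$ if $m\gg0$. Choose $\kX'_{\le m}\subset\kC$ as in Lemma \ref{L:chain}. By Lemma \ref{L:extend}, $\kT^{[m]}$ embeds into an enlargement of $\kX$ with quotient $\kC/\kX'_{\le m}$. By Lemma \ref{L:ext}, it suffices to show that this quotient is stably connective.

The quotient is locally finite. Indeed, $\kX'_{\le m}$ is a localization of $\kT_{\le m}$. So tensor products of finite $\kX'_{\le m}$--modules can be computed by the bar complex of the finite connective algebra $\kT_{\le m}(G,G)$, in which each degree involves only finitely many weights.

By Lemmas \ref{L:chain} and \ref{L:ext}, it remains to treat the categories $\partial_j\kX'$. Computing \eqref{E:del} by the bar complex on the objects of the two blocks, we see that $\partial_j\kT$ is triangular with blocks $\partial_j\kX$ and $\partial_j\kX'$. Computing it on the object $G$, we see that $\partial_j\kT$ is locally finite and that $(\partial_j\kT)_+(G,G)$ is $(r+1)$--connective. Its part of weight zero is $\kT_0$, with the same blocks. So the induction hypothesis applies.
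\end{proof}

Let $\Phi=-\otimes L$, and let $\kY$ be the graded category with the objects of $D(F)$ and
$$\kY_n(x,y)=\RHom(x,\Phi^ny).$$
Then $\Perf\kY=D(Y)$, so $\kY$ is smooth.

\begin{corollary}\label{C:swindle}
Let $\kT$ be a triangular graded category having $\kY$ as a block, with projection $g:\kT\to\kY$. Let $G$ be a generator of $\kT_0$ such that $\kT(G,G)$ is connective and $gG$ is a vector bundle. Then $\kY$ is stably connective.
\end{corollary}

\begin{proof}
Let $\kX'$ be the other block and define $\kT^{[m]}$ by \eqref{E:cut}. By Serre vanishing, $A=\kT^{[m]}(G,G)$ is connective for $m\gg0$. The categories $\partial_j\kT$ are locally finite, so their blocks are stably connective by Theorem \ref{T:swindle}. As in its proof, we get an enlargement $\kY'$ of $\kY$ which contains $\kT^{[m]}$ with a stably connective quotient. Pulling back gluing bimodules, we may assume that the quotient has a connective generator.

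In large weights $H^*(A)$ is the endomorphism ring of a vector bundle on $Y$. Hence it is a finite module over a central subring $R_{[N]}$. The finiteness hypothesis of Lemma \ref{L:silt} therefore holds for $z\in\kT^{[m]}$. It also holds for $z$ in the added proper blocks, hence for all $z\in\gr\kY'$. The lemma gives the claim.
\end{proof}

\begin{remark}
Lemma \ref{L:silt} is a form of silting reduction \cite{IY}. The chain in Lemma \ref{L:chain} is a variant of Auslander's construction \cite{Au}, in the form used for categorical resolutions in \cite{KL,Or}.
\end{remark}

\section{Covers of the resolved cone}

From now until the end of Section \ref{S:orders} we assume (D) and (V).

For an endofunctor $\Psi$ of a smooth and proper category $E$, the \emph{tensor category} of $\Psi$ has morphisms $\bigoplus_{n\ge0}E(x,\Psi^ny)$. Every finite $E$--bimodule has the form $E(-,\Psi-)$. Since $\kY$ is the tensor category of $\Phi$, a graded functor out of $\kY$ is freely determined by its parts of weights zero and one. In particular, the graded endofunctors of $\kY$ form the triangulated category $\kE$ of pairs $(u,\theta)$, where $u\in D(F\times F)$ and $\theta:u\Phi\to\Phi u$.

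\begin{definition}
A \emph{cover} consists of a graded category $\kT$, a generator $G$ of $\kT_0$ and a graded functor $g:\kT\to\kY$, such that $\kT(G,G)$ is connective and $gG$ is a vector bundle. An object of $\kE$ \emph{lifts} to this cover if it is isomorphic to $gf$ for a graded functor $f:\kY\to\kT$.
\end{definition}

Replacing $g$ by $\Phi^mg$ gives another cover, which we call a \emph{translate}. If $\theta$ is invertible and $(u,\theta)=gf$, then $f\Phi^{-m}$ lifts the same object to the translate. Replacing $\kT$ by the tensor category of $\kT_1$ gives a cover to which the same objects lift.

For two covers, let $\kT^1\star\kT^2$ be the triangular category whose morphisms from $q_1\in\kT^1$ to $q_2\in\kT^2$ are $\kY(g_1q_1,g_2q_2)$. It maps to $\kY$. It is a cover, with generator $G_1\oplus G_2$, if $\kY(g_1G_1,g_2G_2)$ is connective. This holds after a sufficiently negative translation of $\kT^1$.

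\begin{lemma}\label{L:glue}
If $u_i\in\kE$ lifts to $\kT^i$ for $i=1,2$, then the cone of every morphism $u_1\to u_2$ factors through $\kT^1\star\kT^2$.
\end{lemma}

\begin{proof}
For lifts $f_i$ we have $(\kT^1\star\kT^2)(f_1x,f_2y)=\kY(u_1x,u_2y)$. So the morphism comes from a morphism $f_1\to f_2$, and we take its cone.
\end{proof}

The same construction, with $\kY_0$ in place of $\kY$, applies to endofunctors of $D(F)$ and covers concentrated in weight zero.

\begin{lemma}\label{L:section}
There are a cover $(E,G,g)$ concentrated in weight zero and a functor $s:D(F)\to E$ with $gs\cong\id$. They can be chosen to satisfy either one of the following conditions.
\begin{itemize}
\item[$(+)$] For every $V\in D^{\le0}(F)$, the complex $E(G,s\Phi^nV)$ is connective for $n\gg0$.
\item[$(-)$] For every vector bundle $V$, the complex $E(s\Phi^{-n}V,G)$ is connective for $n\gg0$.
\end{itemize}
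Every object $(u,0)\in\kE$ lifts to every translate of $E$.
\end{lemma}

\begin{proof}
Consider the kernels in $D(F\times F)$ which, for each vector bundle $W$, factor through a cover of weight zero with $\Ext^{>0}(gG,W)=0$. By Lemma \ref{L:glue} they form a triangulated subcategory: choose the second cover first.

This subcategory contains $a\boxtimes V$ for every $a\in D(F)$ and every vector bundle $V$. Indeed, take a resolution $0\to V_d\to\dots\to V_0\to V\to0$ in which $V_0,\dots,V_{d-1}$ are sums of very negative line bundles. Then $\Ext^{>0}(V_i,W)=0$ for all $i\le d$. The required cover is the algebra of the quiver $d\to\dots\to0$ with all compositions zero. By Lemma \ref{L:D}, the subcategory contains $\kO_\Delta$. We obtain $(E',G',g')$ and $s'$ with $g's'\cong\id$.

Choose $c$ such that $E'(G',s'x)[c]$ is connective for all $x\in D^{\le0}(F)$. Take an exact sequence of sheaves
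$$0\to K\to a_{c-1}\boxtimes L^{-m_{c-1}}\to\dots\to a_0\boxtimes L^{-m_0}\to\kO_\Delta\to0,$$
with vector bundles $a_i$ and $m_0\ll m_1\ll\cdots$. Lift the $i$-th external product to a copy of $\Perf k$ with generator $G_i$, and lift $K$ to a very negative translate of $E'$. Gluing these covers, we get a section $s$. The object $sx$ is an extension of the objects $\mathsf R\Gamma(x\otimes a_i)\otimes G_i[i]$ and $s'\Phi^mK(x)[c]$, for a fixed $m$. By Serre vanishing, $s$ satisfies $(+)$. Passing to the opposite category and dualizing on $F$ gives $(-)$.

Finally, $(s\Phi^{-m}u,0)$ lifts $(u,0)$ to the translate by $\Phi^m$.
\end{proof}

\begin{remark}
The combination of Thomason's theorem with the class of the diagonal follows Efimov's work on the Wall finiteness obstruction \cite{Ef}. Categories with a bimodule, and their categories of twisted endomorphisms, are studied systematically in \cite{HNS}.
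\end{remark}

\section{Lifting the identity functor}\label{S:lift}

\begin{theorem}\label{T:lift}
The identity functor of $\kY$ lifts to some cover.
\end{theorem}

This is the only place where (V) is used. The pair $(F,L)$ and a decomposition of the diagonal are defined over a countable algebraically closed subfield, and the conclusion is stable under field extension. So we assume in this section that $k$ is countable. Here $K$--theory is non--connective, and Hochschild and cyclic homology are taken over $\mathbb Q$.

Let $Z$ be a smooth projective variety with an ample line bundle $H$, and let $\kA$ be a category with twist. The category $\kA_Z=D(Z)\otimes\kA$ of functors $D(Z)\to\kA$ has the autoequivalence $\sigma=H^{-1}\otimes(1)$. Let $\kE_Z(\kA)$ be the category of pairs $(p,\theta:p\to\sigma p)$. Thus $\theta$ is a natural map $p(x\otimes H)\to p(x)(1)$. For $Z=F$ we take $H=L$; then $\kE_F(D(F))=\kE$, if $D(F)$ is given the twist $\Phi$.

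The pairs with nilpotent $\theta$ form the thick subcategory $\Nil_Z(\kA)$ generated by the pairs $(p,0)$. If $\kA$ is locally finite, then $\Hom(p,\sigma^np)=0$ for $n\gg0$, so every pair is nilpotent.

Let $\kA^Z$ be the orbit category, with morphisms $\bigoplus_{n\in\mathbb Z}\kA_Z(p,\sigma^np')$, and let $\kA_Z[t]$ be its part of weights $n\le0$. Pairs are modules over $\kA_Z[t]$, and inverting $t$ gives the standard exact sequence (see \cite{KK,LT})
\begin{equation}\label{E:loc}
\Nil_Z(\kA)\to\Perf\kA_Z[t]\to\Perf\kA^Z.
\end{equation}
For $I=K$ or $HH$, let $NI_Z(\kA)$ be the cofibre of the split map $I(\kA_Z)\to I(\Nil_Z\kA)$ induced by $p\mapsto(p,0)$. The Chern character, the boundary map of \eqref{E:loc} and the norm map give natural maps
\begin{equation}\label{E:ch}
NK_Z(\kA)\to NHH_Z(\kA)^{hS^1}\leftarrow\bigl(HH(\kA^Z)_{>0}\bigr)^{hS^1}[-1]\leftarrow HC(\kA^Z)_{>0}.
\end{equation}
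The subscript denotes the sum of the parts of positive weight. All four terms send exact sequences of categories with twist to triangles.

By (V) and Lemma \ref{L:D} we have $\kY(\kO,\kO)=R$. Put $\kQ^0=\gr\kY/\gr R$. Its complexes $\bH(x,y)$ are bounded above, and their cohomology groups are finitely generated $R$--modules supported at the vertex. So $\kQ^0$ is locally finite.

\begin{lemma}\label{L:ch}
The maps \eqref{E:ch} are equivalences for $\kA=\kQ^0$, and for $\kA=\gr\kB$ if the graded category $\kB$ is given by an ordinary finite dimensional algebra. All four terms vanish on $\gr\kB$ if $\kB$ is concentrated in weight zero.
\end{lemma}

\begin{proof}
Let first $\kA=\gr\kB$ for an arbitrary graded category $\kB$. Both $\kA_Z$ and $\kA_Z[t]$ have semi--orthogonal decompositions into the twists of $D(Z)\otimes\kB_0$. Hence $I(\kA_Z)\cong I(\kA_Z[t])$. Under this identification, the composite $I(\kA_Z)\to I(\Nil_Z\kA)\to I(\kA_Z[t])$ is $1-\sigma^{-1}$. Its cofibre is $I(D(Z)\otimes\kB_0)$. The category $\kA^Z$ is generated by the objects $a\otimes x$, with morphisms
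$$\bigoplus_{n\ge0}\RHom(a,b\otimes H^{-n})\otimes\kB_n(x,y).$$
So \eqref{E:loc} identifies $NI_Z(\kA)[1]$ with the invariant of $\kA^Z$ relative to its ideal of positive weights. This proves the last claim and shows that the middle map in \eqref{E:ch} is an equivalence. The right map is an equivalence because the periodicity operator vanishes in positive weights \cite{Go1}.

For a finite dimensional algebra the ideal is nilpotent. The left map is then an equivalence by Goodwillie's theorem \cite{Go2} and Zariski descent on $Z$.

For $\kB=R$ and $\kB=\kY$, the category $\Perf\kA^Z$ consists of the perfect complexes on
$$\Spec_Z\Bigl(\bigoplus H^{-n}\otimes R_n\Bigr)\quad\text{and}\quad\Spec_{Z\times F}\Bigl(\bigoplus H^{-n}\boxtimes L^n\Bigr),$$
respectively. With their zero sections $Z$ and $Z\times F$, these schemes form an abstract blow--up square. The fibre of the Chern character from $K$--theory to negative cyclic homology sends such squares to cartesian squares \cite{CHSW}. Hence the left map in \eqref{E:ch} has the same fibre for $\gr R$ and $\gr\kY$, and it is an equivalence for their quotient.
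\end{proof}

We polarize $\mathbb P^j$ by $H=\kO(j+1)$. Then the analogue $\kY_{\mathbb P^j}$ of $\kY$ is given by an ordinary algebra, namely the endomorphism algebra of $\kO\oplus\dots\oplus\kO(j)$.

\begin{lemma}\label{L:kill}
Let $\kQ$ be a locally finite category with twist and $\xi\in\Nil_{\mathbb P^j}(\kQ)$. For $m\gg0$ put $\kB=(\kY_{\mathbb P^j})_{\le m}$, and let $i:\kB\to\kC$ be as in Lemma \ref{L:chain}. Then there are a triangular category with twist $\kQ^+$, with blocks $\gr\kC$ and $\kQ$, and a full embedding $\delta:\gr\kB\to\kQ^+$, such that:
\begin{itemize}
\item $\kQ^+$ and $\kQ'=\kQ^+/\delta(\gr\kB)$ are locally finite;
\item the class of $\xi$ vanishes in $\pi_0NK_{\mathbb P^j}(\kQ')$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $Z=\mathbb P^j$. Consider the colimit over $m$ of the categories of $\kQ_Z[t]/(t^{m+1})$--modules which are perfect over $\kQ_Z$. It maps fully faithfully to $\Nil_Z(\kQ)$, since for fixed $l$ the system $\mathrm{Tor}_1^{k[t]}(k[t]/t^m,k[t]/t^l)$ is pro--zero. It is idempotent complete and contains the pairs $(p,0)$, so it equals $\Nil_Z(\kQ)$. Thus for $m\gg0$ the pair $\xi$ comes from a functor $\varphi:\gr\kB\to\kQ$ commuting with twists.

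Define the morphisms from $c\in\gr\kC$ to $q\in\kQ$ as $\kQ(\varphi-,q)\otimes_{\gr\kB}\gr\kC(c,i-)$, and put $\delta=\cone(i\to\varphi)$. Since $\RHom(ib,q)=\RHom(\varphi b,q)$, there are no morphisms from $\delta b$ to $\kQ$. It follows that $\RHom(\delta b,\delta b')=\RHom(ib,ib')$, so $\delta$ is fully faithful. Local finiteness is preserved, because the gluing and the quotient involve only tensor products over a finite dimensional ordinary algebra.

In $\kQ'$ we have $\varphi\cong i$. So the class of $\xi$ comes from $NK_Z(\gr\kC)$, which is zero by Lemmas \ref{L:chain} and \ref{L:ch}.
\end{proof}

Starting with $\kQ^0$, apply Lemma \ref{L:kill} repeatedly. Each category has only countably many isomorphism classes of pairs. So a diagonal enumeration gives a sequence $\kQ^0\to\kQ^1\to\cdots$, with colimit $\kQ^\infty$, such that $\pi_0NK_{\mathbb P^j}(\kQ^\infty)=0$ for all $j\ge0$.

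\begin{lemma}\label{L:vanish}
We have $\pi_0NK_F(\kQ^\infty)=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:ch} and exactness, the maps \eqref{E:ch} are equivalences for every $\kQ^l$. Passing to the colimit, we get for every $Z$
\begin{equation}\label{E:HC}
\pi_0NK_Z(\kQ^\infty)\cong HC_0\bigl((\kQ^\infty)^Z\bigr)_{>0}.
\end{equation}

Put $V(\kA)=HH(\kA^{\Spec k})_{>0}$. The sheaf $\Omega^p_{Y/\mathbb Q}$ has a filtration with quotients $\Omega^i_{k/\mathbb Q}\otimes\Omega^{p-i}_{Y/k}$. So (V) and \eqref{E:forms} show that $V(\gr\kY)$ is connective. We have
$$V(\kQ^0)=\cone\bigl(V(\gr R)\to V(\gr\kY)\bigr),\qquad V(\kQ^{l+1})=\cone\bigl(V(\gr\kB)\to V(\kQ^l)\bigr),$$
where $R$ and $\kB$ are ordinary algebras. Hence $V=V(\kQ^\infty)$ is connective.

Over an affine open set $W\subset Z$ on which $H$ is trivial, the positive part of the Hochschild homology of $(\kQ^\infty)^Z$ is
\begin{equation}\label{E:local}
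HH(W)\otimes_{HH(k)}V .
\end{equation}
Suppose that $V\ne0$. Let $j\ge0$ be minimal with $\pi_jV\neq0$, and write $\pi_jV=\bigoplus_{n>0}V_n$ by weights. The complex \eqref{E:local} and the corresponding cyclic complex have no homology below degree $j$. In degree $j$ they agree with the Hochschild homology relative to $\kO(W)$, which is canonically $\bigoplus_n H^{-n}(W)\otimes_kV_n$. Take $Z=\mathbb P^j$ with its standard covering by $j+1$ affine sets. By Zariski descent, the right side of \eqref{E:HC} equals
$$\bigoplus_{n>0}H^j\bigl(\mathbb P^j,\kO(-n(j+1))\bigr)\otimes_kV_n\ne0 .$$
This contradicts the choice of $\kQ^\infty$. So $V=0$, the complexes \eqref{E:local} vanish, and \eqref{E:HC} is zero for every $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lift}]
We first write $\kQ^l=\kA^l/\kK^l$, starting with $\kA^0=\gr\kY$ and $\kK^0=\gr R$. To get $\kA^{l+1}$, glue $\gr\kC$ to $\kA^l$ along the bimodule pulled back from $\kQ^l$. Let $\kK^{l+1}$ be the preimage of $\delta(\gr\kB)$. Then $\kK^l$ is an iterated extension of $\gr R$ and the categories $\gr\kB$. Hence $\kK^l$, $\kK^l/\kK^0$ and $D(F)\otimes\kK^l$ have no negative $K$--groups, and the quotient functors by them are essentially surjective.

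The projection $\kA^l\to\gr\kY$, followed by $x(n)\mapsto\Phi^nx$, is a functor $\rho:\kA^l\to D(F)$ commuting with twists. Let $\iota\in\kE_F(\gr\kY)\subset\kE_F(\kA^l)$ be the tautological pair $x\mapsto x$. Then $\rho\iota$ is the identity of $\kY$. By Lemma \ref{L:vanish} and Thomason's theorem, for some $l$ the image $\bar\iota$ of $\iota$ in $\kE_F(\kQ^l)=\Nil_F(\kQ^l)$ is a finite extension of pairs $(\bar a,0)$.

Let $\bar\iota\to(\bar a,0)$ be the first quotient in this extension. It lifts to a morphism $\iota\to(a,0)$. Indeed,
$$\RHom\bigl((p,\theta),(a,0)\bigr)=\fib\bigl(\RHom(p,a)\to\RHom(p,\sigma a)\bigr),$$
and morphisms in the quotient are filtered colimits over the maps $a\to a'$ with cone in $D(F)\otimes\kK^l$. Replace $\iota$ by the fibre and repeat. After finitely many steps we reach a pair $\iota'=(p,\theta)\in\kE_F(\kK^l)$. The identity of $\kY$ is recovered from $\rho\iota'$ by taking cones of morphisms from objects $(u,0)$. By Lemmas \ref{L:glue} and \ref{L:section}, it suffices to lift $\rho\iota'$ to a cover.

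The category $\kK^l/\kK^0$ lies in the locally finite category $\kA^l/\kK^0$ and is an extension of the categories $\gr\kB$. By Lemma \ref{L:silt} it has a connective generator. The complexes $\bH(\kO,z)$ and $\bH(z,\kO)$ have finitely generated cohomology over $R$, since the added blocks are orthogonal to $\kO$. So the same lemma gives a connective generator $P$ of $\kK^l$ containing $\kO$. Looking at large weights of $\bH(\kO,P)$ and $\bH(P,\kO)$, we see that both $\rho P$ and its dual lie in $D^{\le0}(F)$. So $\rho P$ is a vector bundle.

Every object of $\kK^l$ is a finite extension of shifts of direct summands of sums of twists of $P$, see \cite[Section 2]{IY}. By Lemma \ref{L:D}, $p$ is therefore a one--sided twisted complex with terms $a_i\boxtimes P_i$, where the $P_i$ are such summands. Number the terms so that the differentials increase the index. Let $E$ be the directed category with objects $e_i$, $E(e_i,e_i)=k$ and $E(e_i,e_j)=\RHom(P_i,P_j)$ for $i<j$. Equip it with the finite connective bimodule $(e_i,e_j)\mapsto\RHom(P_i,P_j(1))$. Its tensor category is a cover by means of $\rho$. The same twisted complex defines a lift of $p$ to $D(F)\otimes\Perf E$. The map $\theta$ lifts too, since the bimodule is restricted from $\kK^l$.
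\end{proof}

\begin{remark}
Condition (V) says that the categorical traces of all powers of $\Phi$ are connective, while Serre vanishing concerns only large powers. We were guided by an analogy with the theorem of Boyle and Handelman \cite{BH}. There, a dominant eigenvalue and conditions on all traces produce a non--negative matrix of larger size.
\end{remark}

\section{The resolved cone as a semi--orthogonal component}\label{S:sod}

We need two covers of cyclic shape. Let $(E,G,g,s)$ be as in Lemma \ref{L:section} and let $m\gg0$. Take the product of $m$ copies of $E$, numbered from $0$ to $m-1$, and map the $j$-th copy to $D(F)$ by $\Phi^jg$. Let $\Psi$ send each copy identically to the next one, and the last copy to the first by a functor $\Psi_*$. Form the tensor category of $\Psi$. A superscript $R$ denotes a right adjoint.
\begin{itemize}
\item If $s$ satisfies $(+)$, take $\Psi_*=s\Phi^mg$. We get a cover $\kS$ with $g\Psi\cong\Phi g$. Hence, for each $x$, the graded module $\kY(x,g-)$ is corepresented by an object of $\kS_0$, given by the left adjoint of $g$ in weight zero.
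\item If $s$ satisfies $(-)$, take $\Psi_*=g^R\Phi^mg$. We get a cover by Serre vanishing. The functor $x\mapsto(s\Phi^{-j}x)_j$ lifts to it the object $c\in\kE$ given by $\id^{\oplus m}$ with the cyclic permutation. Its structure map at the last step is the adjunction map $s\to g^R$.
\end{itemize}

Call a lift $f:\kY\to\kT$ \emph{good} if $\kT_0(f\Phi^{-n}V,G)$ is connective for every vector bundle $V$ and $n\gg0$. Equivalently, $f^RG\in D^{\le0}(F)$, where the adjoint is taken in weight zero.

\begin{lemma}\label{L:good}
The identity of $\kY$ has a good lift.
\end{lemma}

\begin{proof}
The lift of $c$ above is good. In characteristic zero we have $c=\id\oplus c'$. All three objects have invertible structure maps, so their lifts can be translated, and translation preserves goodness. By Theorem \ref{T:lift} and Lemma \ref{L:glue}, both $\id$ and $c'$ lift. So $\id[-j]$ and $c'[-j]$ have good lifts for $j\gg0$.

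Now $\id[-j]$ is an extension of $c[-j]$ and $c'[-j-1]$. Likewise $c'[-j]$ is an extension of $c[-j]$ and $\id[-j-1]$. An extension of good lifts in a glued cover is good, because induction along a map of connective algebras preserves connective modules. Descending induction on $j\ge0$ finishes the proof.
\end{proof}

\begin{theorem}\label{T:sod}
There is a cover $(\kT',G',g')$ which is triangular and has $\kY$ as a block, with projection $g'$. Consequently, $\kY$ is stably connective.
\end{theorem}

\begin{proof}
Let $f$ be a good lift of the identity to a cover $(\kT,G,g)$. We may assume that $\kT$ is the tensor category of an endofunctor $\Psi$. Let $\kS^a$ and $\kS^b$ be the translates of $\kS$ by $\Phi^{-a}$ and $\Phi^{-b}$, where $a\gg b\gg0$. In weight zero they have the sections $s_a=s\Phi^a$ and $s_b=s\Phi^b$, with values in the copy number $0$. Consider the cover $\kP=\kS^a\star\kS^b$, with generator $G_\kP$ and functor $\gamma:\kP\to\kY$.

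\smallskip\noindent
\emph{Step 1. Each module $\kY(x,\gamma-)$ is corepresented by an object $hx\in\kP_0$.}
Let $h_ax$ and $h_bx$ be the corepresenting objects for $\kS^a$ and $\kS^b$, and put $y=\cone(x\to\gamma h_ax)$. The fibre of $\kP(h_ax,-)\to\kY(x,\gamma-)$ vanishes on $\kS^a$ and equals $\kY(y,\gamma-)$ on $\kS^b$. So it is $\kP(h_by,-)$, and $hx=\fib(h_ax\to h_by)$.

\smallskip\noindent
\emph{Step 2. The gluing bimodule.}
Consider the graded bimodule
$$I(x,q)=\fib\bigl(\kT(fx,q)\to\kY(x,gq)\bigr),\qquad x\in\kY,\ q\in\kT.$$
For a functor $r:\kT_0\to D(F)$, write $[r]=\kY(-,r-)\otimes_{\kT_0}\kT$ for the induced bimodule. By the two--term resolution of the diagonal of a tensor category, $\kT(f-,-)$ is the cone of a map $[\Phi f^R]\to[f^R]$, and $\kY(-,g-)$ is the cone of a map $[g\Psi]\to[g]$. In both cases the source is generated in weight one and the target in weight zero. Therefore
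$$I=\cone\bigl([r_1]\to[r_0]\bigr),\qquad r_0=\fib(f^R\to g),\quad r_1=\fib(\Phi f^R\to g\Psi).$$
We have $r_0G,r_1G\in D^{\le1}(F)$, since $f$ is good and $\Psi G$ is a connective perfect module.

Lift $[r_1]$ and $[r_0]$ to the bimodules $\kP(-,s_ar_1-)\otimes_{\kT_0}\kT$ and $\kP(-,s_br_0-)\otimes_{\kT_0}\kT$. The map between them lifts too, since $\gamma$ is an isomorphism on morphisms from $\kS^a$ to $\kS^b$. Its cone $\tilde I$ induces to $I$ along $\gamma$. So there is a map $\tilde I\to I(\gamma-,-)$, and by Step 1 the composite
\begin{equation}\label{E:I}
\tilde I(hx,q)\to I(\gamma hx,q)\to I(x,q)
\end{equation}
is an isomorphism. Put
$$W=\cone\bigl(\tilde I\to\kT(f\gamma-,-)\bigr).$$
By $(+)$, the complex $\tilde I(G_\kP,G)$ has no cohomology above degree one. Since $f$ is good, $\kT(f\gamma G_\kP,G)$ is connective. Hence $W(G_\kP,G)$ is connective.

Let $\kT'$ be triangular with blocks $\kP$ and $\kT$, the morphisms from $\kP$ to $\kT$ being given by $W$. The natural map $W\to\kY(\gamma-,g-)$ defines a functor $g':\kT'\to\kY$. Thus $\kT'$ is a cover with generator $G'=G_\kP\oplus G$.

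\smallskip\noindent
\emph{Step 3. The functor $g'$ has a fully faithful left adjoint.}
Let $z=\cone(x\to\gamma hx)$. The map $\kT'(hx,-)\to\kY(x,g'-)$ is an isomorphism on $\kP$. By \eqref{E:I}, its value on $q\in\kT$ is the map
$$\cone\bigl(I(x,q)\to\kT(f\gamma hx,q)\bigr)\to\cone\bigl(I(x,q)\to\kT(fx,q)\bigr),$$
whose fibre is $\kT(fz,q)$. So $\kY(x,g'-)$ is corepresented by $h'x=\fib(hx\to fz)$. The arrow here is the image in $W(hx,fz)$ of the projection $f\gamma hx\to fz$. The functor $g'$ sends it to the projection $\gamma hx\to z$. Hence the unit $x\to g'h'x$ is an isomorphism.

It follows that the objects $h'x$ span a copy of $\kY$. Together with the objects killed by $g'$ they generate $\kT'$, and they have no morphisms to those objects. This proves the first claim. The second follows from Corollary \ref{C:swindle}.
\end{proof}

\section{From dg algebras to orders}\label{S:orders}

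Call a smooth connective dg algebra $A$, graded by integer weights, a \emph{model} if it has a graded morphism with finite fibre to $\Gamma=\End_U(\kV)$, where $\kV\ne0$ is a $\mathbb G_m$--equivariant vector bundle on $U$.

Models exist. By Theorem \ref{T:sod}, some enlargement of $\kY$ has a connective generator $P$, and $A=\bH(P,P)$ is smooth. The projection to $D(Y)$ changes $A$ only by a finite complex. The restriction of the image of $P$ to $U$ has a connective sheaf of endomorphisms, so it is a shift of a vector bundle $\kV$. Since $\dim U\ge2$, the map $A\to H^0(A)\to\End_U(\kV)$ has a finite fibre.

\begin{proposition}\label{P:order}
There is a model which is a subalgebra of its algebra $\Gamma$.
\end{proposition}

\begin{proof}
Let $A$ be a model with $H^i(A)=0$ for $i<-r$, where $r\ge0$. If $r\ge1$, we construct a model with $r-1$ in place of $r$. If $r=0$, the same construction gives a model as required.

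Let $I=\fib(A\to\Gamma)$ and consider the right ideal $J=\Gamma_{\ge n}\Gamma$, where $n\gg0$. The dual $I^*$ is a perfect $A$--module, so $J\otimes_AI^*$ has only positive weights. Hence the map $J\to\Gamma\to I[1]$ vanishes, and $J\to\Gamma$ lifts to a map of right modules $J\to A$ with finite cone. We may also assume that $1\notin J$ and that the image of $H^0(A)$ in $\Gamma$ is not contained in $k+J$.

Let $P$ be the free $A$--module. Add an exceptional object $X$ with $\bH(P,X)=\cone(J\to A)$ and $\bH(X,P)=0$. The new category is smooth, and the functor to $D(U)$ extends to it by $X\mapsto0$. For $P_0=\fib(P\to X)$ we have
$$\bH(P,P_0)=J,\qquad\bH(P_0,P)=A,\qquad\bH(P_0,P_0)=k+J\subset\Gamma.$$
Choose homogeneous elements $a_0=1,a_1,\dots,a_m$ spanning $H^0(A)$ modulo $J$. Suppressing twists, they define a triangle
$$P_1\to P_0^{m+1}\to P,$$
which splits over $U$. The object $P_0\oplus P_1$ generates the new category. We claim that its endomorphism algebra is the desired model.

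The complex $\bH(P_1,P_0)$ is the cokernel of the injective map $J\to(k+J)^{m+1}$, $j\mapsto(ja_i)$. It embeds into the corresponding space $\Gamma^{m+1}/\Gamma$ of morphisms over $U$. Indeed, let $\eta\in\Gamma$ satisfy $\eta a_i\in k+J$ for all $i$. Then $\eta\in k+J$. If $\eta\notin J$, all $a_i$ would map into $k+J$, which we have excluded.

Let $z$ be $P_0$ or $P_1$. Then $\bH(z,P)$ is $A$ or $A^m$. By the choice of the $a_i$, the map $\bH(z,P_0)^{m+1}\to\bH(z,P)$ is surjective on $H^0$. So $\bH(z,P_1)$ is connective. Finally, we have exact sequences
$$H^{i-1}\bH(z,P)\to H^i\bH(z,P_1)\to H^i\bH(z,P_0)^{m+1}.$$
For $r\ge1$ they show that $H^i\bH(z,P_1)=0$ for $i<1-r$. For $r=0$ they show that $\bH(z,P_1)$ is concentrated in degree zero and embeds into the morphisms over $U$.
\end{proof}

\begin{proposition}\label{P:module}
Let $\Lambda\subset\Gamma=\End_U(\kV)$ be a graded subalgebra of finite codimension. For $N\gg0$ there is an $R_{[N]}$--submodule $M$ of finite codimension in $\bar M=H^0(U,\kV)$ such that $\End_{R_{[N]}}(M)=\Lambda$.
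\end{proposition}

\begin{proof}
Let $\mathfrak m=R_+$ and choose $a$ with $\mathfrak m^a\Gamma\subset\Lambda$. Generators of the reflexive $R$--module $\bar M$ give an embedding of left $\Gamma$--modules $\Gamma\subset\bar M^r$. By the Artin--Rees lemma, $\Gamma/\mathfrak m^a\Gamma$ is a subquotient of $(\bar M/\mathfrak m^b\bar M)^r$ for some $b$.

Choose an $\bar M$--regular sequence $x,y\in\mathfrak m$. The kernel of the $\Gamma$--linear map
$$\bar M^r\to\bar M,\qquad(v_i)\mapsto\sum_{i=1}^r x^{b(i-1)}y^{b(r-i)}v_i,$$
lies in $(x^b,y^b)\bar M^r$. So $\Gamma/\mathfrak m^a\Gamma$ is a subquotient $M'/M''$ of $\bar M$ itself. By Artin--Rees again, we may add $\mathfrak m^c\bar M$ to both submodules for $c\gg0$. So we may assume that they have finite codimension.

Let $M\subset M'$ be the preimage of $\Lambda/\mathfrak m^a\Gamma$. It is a module over $R_{[N]}\subset\Lambda$ for $N\gg0$. Since $M$ is torsion free and $M|_U=\kV$, its endomorphisms are the elements $\eta\in\Gamma$ with $\eta M\subset M$. These are exactly the elements of $\Lambda$.
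\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Clearly (b) implies (a), and (a) implies (c) by Proposition \ref{P:nec}. Assume (c). Proposition \ref{P:order} gives a smooth graded subalgebra $\Lambda\subset\Gamma$ of finite codimension. A smooth algebra has finite projective dimension as a bimodule, hence finite global dimension. Proposition \ref{P:module} gives (b).
\end{proof}

\section{Cones over surfaces, threefolds and log homogeneous varieties}

Call $(F,L)$ \emph{resolvable} if it satisfies the conditions of Theorem \ref{T:main}. Recall that $\Spec R$ has rational singularities if and only if $H^q(F,L^n)=0$ for all $q>0$ and $n\ge0$. By the Akizuki--Nakano theorem, $H^q(F,\Omega_F^p\otimes L^n)=0$ for $p+q>d$ and $n\ge1$. This gives the first two corollaries.

\begin{corollary}\label{C:surface}
Let $F$ be a surface satisfying \emph{(D)}, for instance any rational surface, and let $L$ be any ample line bundle. Then $(F,L)$ is resolvable if and only if $\Spec R$ has rational singularities. \qed
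\end{corollary}

\begin{corollary}
Let $F$ be a threefold satisfying \emph{(D)}. Then $(F,L)$ is resolvable if and only if $\Spec R$ has rational singularities and $H^2(F,\Omega^1_F\otimes L^n)=0$ for all $n\ge1$. \qed
\end{corollary}

\begin{example}
A complex surface with $\mathrm{CH}_0=\mathbb Z$ and torsion free cohomology satisfies (D), see \cite{GO}. Barlow's surface of general type \cite{Ba} is an example. By Kawamata--Viehweg vanishing and Corollary \ref{C:surface}, such a surface is resolvable with respect to every ample $L$ for which $L\otimes\omega_F^{-1}$ is nef and big.
\end{example}

\begin{corollary}
Let $F$ be a smooth complex projective variety which is log homogeneous under a connected linear algebraic group, for instance a wonderful variety. Then $(F,L)$ is resolvable for every ample $L$.
\end{corollary}

\begin{proof}
Brion \cite{Br} proved that $H^q(F,\Omega^p_F\otimes L)=0$ for $q>p$ and every ample $L$, which gives (V). He also showed that $F$ has a cellular decomposition, which gives (D).
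\end{proof}

\begin{corollary}
If $(F,L)$ and $(F',L')$ are resolvable, then so are the Segre product $(F\times F',L\boxtimes L')$ and all pairs $(F,L^m)$ with $m\ge1$.
\end{corollary}

\begin{proof}
Both (D) and (V) are preserved by products, by the K\"unneth formula, and by passing to powers of $L$.
\end{proof}

\end{document}
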